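\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}
\newcommand\Dhat{{\hat\Delta}}
\newcommand{\Dhop}{{\hat\Delta}^{\rm op}}
\newcommand{\Ghop}{{\hat G}^{\rm op}}
\newcommand{\Ghopo}{{\hat G}_\Omega^{\rm op}}
\newcommand{\Whop}{{\hat W}^{\rm op}}
\newcommand{\Sh}{{\hat S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}

\begin{document}

\title{Cocycle deformation of C$^*$-algebras without regularity}
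\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neshveyev and Tuset deformed a C$^*$-algebra $A$, acted upon by a locally compact quantum group $G$, by a unitary $2$-cocycle $\Omega$ on $\hat G$. They obtained the main properties of the deformation $A_\Omega$ under regularity assumptions. We prove versions of their theorems with no assumptions on $G$, $\Omega$ or $A$. The algebra $A_\Omega$ carries a weak action of $G_\Omega$ in the sense of Roy and Woronowicz, and deformation is an equivalence between the categories of weak actions. The algebras $G\ltimes A$ and $G_\Omega\ltimes A_\Omega$ are stably isomorphic, and $\Ghop\ltimes_\Omega G\ltimes A\cong\Ghopo\ltimes G_\Omega\ltimes A_\Omega$. We then determine when the stronger original conclusions hold for all weak actions. The deformed action is always continuous if and only if $\Omega$ is regular. The quantized elements always span $A_\Omega$ if and only if $\Omega$ is semi-regular. The crossed product is always unchanged if and only if $\Omega$ is continuous. The first two properties fail already for $ax+b$ groups.
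\end{abstract}

\maketitle

\section*{Introduction}

Let $\U$ be a Hopf algebra, $\A$ a $\U$-module algebra and $\Omega\in\U\otimes\U$ an invertible $2$-cocycle. Twisting by $\Omega$ produces a Hopf algebra $\U_\Omega$ and a $\U_\Omega$-module algebra $\A_\Omega$. A second twist, by $\Omega^{-1}$, returns $\A$, and the smash products satisfy
$$
\U_\Omega\#\A_\Omega\cong\U\#\A.
$$
None of this requires any condition on $\Omega$. The aim of this paper is to find out how much of it remains unconditionally true for C$^*$-algebras.

The analytic construction is due to Neshveyev and Tuset~\cite{NT}, who built on work of Rieffel~\cite{Ri}, Kasprzak~\cite{Kas}, and Bhowmick, Neshveyev and Sangha~\cite{BNS}. They start from a continuous action of a locally compact quantum group $G$ on a C$^*$-algebra $A$ and a measurable unitary $2$-cocycle $\Omega$ on $\hat G$. The deformation $A_\Omega$ is the C$^*$-algebra generated by a closed space $X_\Omega$ of quantized elements of $A$. If $\Omega$ is regular, then $A_\Omega=X_\Omega$ and
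\begin{equation}\label{eNT}
\Ghop\ltimes_\Omega G\ltimes A\cong K\otimes A_\Omega,
\end{equation}
where $K$ is the algebra of compact operators on $L^2(G)$. If the deformed quantum group $G_\Omega$ of De Commer~\cite{DC} is regular, then it acts continuously on $A_\Omega$. Under further hypotheses $G_\Omega\ltimes A_\Omega\cong G\ltimes A$, and deformation can be done in stages. These are Theorems~3.6--3.10 of~\cite{NT}, and the question of the optimal assumptions is raised there.

The strongest later results known to us are those of Baaj and Crespo~\cite{BC}. For two monoidally equivalent \emph{regular} quantum groups they construct an equivalence between the categories of continuous actions, and show that corresponding crossed products are Morita equivalent. Regularity is essential in their proofs. It is also a real restriction, since nonregular cocycles exist on compact quantum groups~\cite{DMN}. For nonregular quantum groups, Roy and Woronowicz~\cite{RW} introduced weak actions and extended to them the Landstad-type theorem of Vaes~\cite{V}. They apply this to Kasprzak's form of deformation, in which the crossed product is kept fixed. As we will see, this can be done for all actions only when the cocycle is continuous.

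We show that for all $G$, $\Omega$ and $A$ the quantum group $G_\Omega$ acts weakly on $A_\Omega$, and
\begin{align}
\Ghop\ltimes_\Omega G\ltimes A&\cong\Ghopo\ltimes G_\Omega\ltimes A_\Omega,\label{emain1}\\
K\otimes(G\ltimes A)&\cong K\otimes(G_\Omega\ltimes A_\Omega),\label{emain2}\\
(A_\Omega)_{\Omega'}&\cong A_{\Omega'\Omega}.\label{emain3}
\end{align}
In particular, deformation is an equivalence between the categories of weak actions of $G$ and $G_\Omega$. For regular $\Omega$ the right hand side of \eqref{emain1} is $K\otimes A_\Omega$, so \eqref{emain1} extends \eqref{eNT} to all cocycles.

One would like to have more: that $G_\Omega$ acts continuously, that $A_\Omega=X_\Omega$, and that no stabilization is needed in \eqref{emain2}. All three statements are false in general, and we find the exact conditions. For regular $G$, for instance for a genuine group, the following holds.
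\begin{itemize}
\item The deformed action is continuous for all $A$ if and only if $\Omega$ is regular.
\item We have $A_\Omega=X_\Omega$ for all $A$ if and only if $\Omega$ is semi-regular.
\item The canonical copies of $G\ltimes A$ and $G_\Omega\ltimes A_\Omega$ coincide for all $A$ if and only if $\Omega$ is continuous.
\end{itemize}
The same is true for arbitrary $G$, provided $A$ runs over the weak actions.

The paper is organized as follows. Section~\ref{s1} fixes notation and recalls weak actions.

In Section~\ref{s2} we study a bimodule linking $C_0(\hat G)$ with $C_0(\hat G_\Omega)$, and use it to identify $C^*_r(\hat G;\Omega)\rtimes G$ with $C_0(G_\Omega)\rtimes G_\Omega$.

In Section~\ref{s3} we prove \eqref{emain1}--\eqref{emain3}. The idea is to multiply by the linking bimodule where regularity was used before. We also characterize continuity of an individual deformed action.

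In Section~\ref{s4} we prove the three equivalences above. A single test algebra detects all of them.

Section~\ref{s5} treats groups and group duals. For the $ax+b$ group over $\R$ we determine exactly which actions have continuous deformations. For an adelic $ax+b$ group we get $A_\Omega\ne X_\Omega$, and for $\hat G=SO(3)$ we get nonisomorphic crossed products.

Section~\ref{s6} lists what remains open.

\section{Preliminaries}\label{s1}

\subsection{Locally compact quantum groups}
Our conventions are those of \cite[Section~1]{NT}; see also~\cite{KV}. Put $H=L^2(G)$, $K=K(H)$, $M=L^\infty(G)$ and $\hat M=L^\infty(\hat G)$. The modular involutions $J$ and $\hat J$ commute up to a scalar, and we let $u=J\hat J$. The flip is denoted by $\Sigma$. Besides the multiplicative unitary $W\in M(C_0(G)\otimes C_0(\hat G))$ and $\hat W=\Sigma W^*\Sigma$, we use
$$
V=(u^*\otimes1)\Sigma W\Sigma(u\otimes1)\in\hat M'\bar\otimes M,\qquad
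\Whop=(J\otimes J)\hat W(J\otimes J)\in\hat M\bar\otimes M'.
$$
These are multipliers of $K\otimes C_0(G)$ and $C_0(\hat G)\otimes K$, respectively. For $x\in M$ and $y\in\hat M$ we have
\begin{align*}
\Delta(x)&=W^*(1\otimes x)W=V(x\otimes1)V^*,\\
\Dhop(y)&=W(y\otimes1)W^*=(\Whop)^*(1\otimes y)\Whop.
\end{align*}

Closed linear spans are denoted by $[\,\cdot\,]$. \emph{When an operator on $H$ multiplies an operator on $H\otimes H'$, it acts on the first leg.} For $Y\subset B(H\otimes H')$ put
$$
\langle Y\rangle=[(\omega\otimes\iota)(Y)\mid\omega\in B(H)_*].
$$
We call a set $Z\subset B(H)$ nondegenerate if $[ZH]=[Z^*H]=H$. For such $Z$ we have
\begin{equation}\label{eslice}
\langle ZY\rangle=\langle YZ\rangle=\langle Y\rangle,\qquad [KYK]=K\otimes\langle Y\rangle.
\end{equation}
We will use these identities constantly.

\subsection{Regularity}
The space $E(G)=[JC_0(G)JC_0(\hat G)]$ is a C$^*$-algebra acting irreducibly on $H$, and it is isomorphic to $C_0(G)\rtimes G$. The quantum group is \emph{regular} if $E(G)=K$, and \emph{semi-regular} if $E(G)\supset K$. View vectors as operators $\C\to H$. By \cite[Proposition~2.6]{BSV} and its proof, for every $G$ we have
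\begin{equation}\label{eBSV}
E(G)=[(\iota\otimes\omega)(\Sigma V)\mid\omega\in B(H)_*]=[(H^*\otimes1)V(1\otimes H)].
\end{equation}
Since $V$ commutes with $\hat M\otimes1$ and $E(G)$ is self-adjoint, this gives
\begin{equation}\label{eabsorb}
[E(G)Z]=[ZE(G)]=E(G)\quad\text{for every nondegenerate }Z\subset\hat M.
\end{equation}
Expressing $V$ in terms of $W$ in \eqref{eBSV} and taking adjoints, we also get
\begin{equation}\label{eBSV2}
[(H^*\otimes1)W^*(1\otimes H)]=uE(G).
\end{equation}
Multiplying this space by its adjoint, we obtain
\begin{equation}\label{eEprime}
E'(G):=\langle W^*(1\otimes K)W\rangle=uE(G)u^*=[C_0(G)\hat JC_0(\hat G)\hat J].
\end{equation}

\subsection{Weak actions}
Let $\alpha\colon N\to M\bar\otimes N$ be a left action of $G$ on a von Neumann algebra $N\subset B(H_N)$. Let $A\subset N$ be a C$^*$-subalgebra acting nondegenerately on $H_N$.

\begin{definition}
We say that $\alpha$ is a \emph{weak action} on $A$ if the space $A_\alpha=\langle\alpha(A)\rangle$ is contained in $A$ and generates it as a C$^*$-algebra. A \emph{morphism} of weak actions is a $*$-homomorphism $A\to A'$ commuting with the maps $(\omega\otimes\iota)\alpha$, $\omega\in B(H)_*$.
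\end{definition}

This is the notion of Roy and Woronowicz~\cite{RW}, written for left actions and in a convenient faithful presentation. A weak action is \emph{continuous} if $[\alpha(A)C_0(G)]=C_0(G)\otimes A$. Any continuous action on an abstract C$^*$-algebra $A\subset B(H')$ is a weak action: identify $A$ with $\alpha(A)\subset M\bar\otimes B(H')$ and use $\Delta\otimes\iota$. If $G$ is regular, all weak actions are continuous \cite[Proposition~1.1]{NT}.

The crossed product by a weak action is $G\ltimes_\alpha A=[C_0(\hat G)\alpha(A)]$. It is a C$^*$-algebra, see \cite{RW} or Lemma~\ref{lkey} below. For $x\in B(H\otimes H_N)$ put
$$
\hat\alpha(x)=(\Whop)^*_{12}\,x_{23}\,\Whop_{12}.
$$
Then $\hat\alpha(y\alpha(a))=(\Dhop(y)\otimes1)(1\otimes\alpha(a))$ for $y\in C_0(\hat G)$ and $a\in A$. Hence $\hat\alpha$ is a continuous action of $\Ghop$ on $G\ltimes_\alpha A$, and iterated crossed products are defined as usual.

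\section{Dual cocycles}\label{s2}

\subsection{The linking bimodule}
A \emph{cocycle} on $\hat G$ is a unitary $\Omega\in\hat M\bar\otimes\hat M$ satisfying $\Omega_{12}(\Dhat\otimes\iota)(\Omega)=\Omega_{23}(\iota\otimes\Dhat)(\Omega)$. It is \emph{continuous} if it lies in $M(C_0(\hat G)\otimes C_0(\hat G))$. By De Commer's theorem~\cite{DC}, $\hat G_\Omega=(\hat M,\Omega\Dhat(\cdot)\Omega^*)$ is a locally compact quantum group. We realize it and its dual $G_\Omega$ on $H$, as in \cite[Section~2.2]{NT}. By \cite[Theorem~2.1]{NT}, the space $C^*_r(\hat G;\Omega)=\langle\hat W\Omega^*\rangle$ is a C$^*$-algebra, and $\hat W\Omega^*$ is a multiplier of $K\otimes C^*_r(\hat G;\Omega)$. The weak closure of $C^*_r(\hat G;\Omega)$ is denoted by $W^*(\hat G;\Omega)$.

We work with several cocycles $\Omega_i$ at once, always with $\Omega_0=1$ and $\Omega_1=\Omega$. Put $G_i=G_{\Omega_i}$ and $F_i=\Sigma\Omega_i\Sigma$, and define
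$$
W^{ij}=F_iF_j^*W_{\Omega_j},\qquad\Gamma_{ij}(y)=F_i\Dhop(y)F_j^*\quad(y\in\hat M).
$$
Thus $W^{ii}$ is the multiplicative unitary of $G_i$, and
$$
W^{10}=(\hat W\Omega^*)^*_{21},\qquad W^{01}=(\hat W_\Omega\Omega)^*_{21}.
$$
Since $W^{kk}(y\otimes1)=\Gamma_{kk}(y)W^{kk}$, we have
\begin{equation}\label{eimpl}
W^{ik}(y\otimes1)=\Gamma_{ij}(y)W^{jk}\quad\text{for }y\in\hat M.
\end{equation}
Identity (2.1) of \cite{NT}, for the cocycle $\Omega_i\Omega_j^*$ on $\hat G_j$, reads
\begin{equation}\label{ecorep}
(\iota\otimes\Gamma_{ij})(W^{ij})=W^{ij}_{12}W^{ij}_{13}.
\end{equation}
Together these give the pentagon relations
\begin{equation}\label{epent}
(W^{ij}_{12})^*W^{ik}_{23}W^{ij}_{12}=W^{ij}_{13}W^{jk}_{23}.
\end{equation}

Let $M_{ij}$ be the von Neumann algebra generated by the operators $(\iota\otimes\omega)(W^{ij})$, so that $M_{00}=M$ and $M_{10}=W^*(\hat G;\Omega)$. Put
$$
\Sh_{ij}=\langle W^{ij}\rangle\subset\hat M.
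$$
These spaces are nondegenerate, since $W^{ij}$ is unitary, and $\Sh_{ii}=C_0(\hat G_i)$. They are the corners of the C$^*$-algebra of De Commer's linking quantum groupoid~\cite{DCth}. Parts (i) and (ii) of the next lemma belong to that theory, but there is a short direct proof.

\begin{lemma}\label{llink}
For all $i,j,k$ we have:
\begin{itemize}
\item[(i)] $[\Sh_{ij}\Sh_{jk}]=\Sh_{ik}$ and $\Sh_{ij}^*=\Sh_{ji}$;
\item[(ii)] $W^{ij}(K\otimes\Sh_{jk})=K\otimes\Sh_{ik}$, and $F_1(K\otimes\Sh_{00})=K\otimes\Sh_{10}$;
\item[(iii)] $[\Gamma_{ij}(\Sh_{ij})(1\otimes K)]=\Sh_{ij}\otimes K$.
\end{itemize}
Furthermore, $\Omega$ is continuous if and only if $\Sh_{10}=\Sh_{00}$.
\end{lemma}

\begin{proof}
Slicing the first two legs of \eqref{epent} gives $[\Sh_{ij}\Sh_{jk}]=\Sh_{ik}$.

Since $W^{ii}\in M(K\otimes\Sh_{ii})$, relation \eqref{epent} shows that $W^{ij}_{13}W^{ji}_{23}$ is a unitary multiplier of $K\otimes K\otimes\Sh_{ii}$. Therefore
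$$
T:=W^{ji}_{23}(K\otimes K\otimes\Sh_{ii})=(W^{ij}_{13})^*(K\otimes K\otimes\Sh_{ii}).
$$
The first expression gives $[(K\otimes1\otimes1)T]=T$, and the second gives $[(1\otimes K\otimes1)T]=T$. Clearly also $[T(K\otimes K\otimes1)]=T$. Hence $T=K\otimes K\otimes T_0$, where $T_0$ is the closed span of the slices of $T$ in the first two legs. The two expressions yield
$$
T_0=[\Sh_{ji}\Sh_{ii}]=\Sh_{ji}\quad\text{and}\quad T_0=[\Sh_{ij}^*\Sh_{ii}]=\Sh_{ij}^*.
$$
This proves (i) and shows that $W^{ji}(K\otimes\Sh_{ii})=K\otimes\Sh_{ji}$. Multiplying on the right by $1\otimes\Sh_{ik}$ we get the first identity in (ii). The second follows because $F_1=W^{10}W^*$.

By \eqref{ecorep}, the left hand side of (iii) equals
$$
\langle W^{ij}_{12}W^{ij}_{13}(K\otimes1\otimes K)\rangle=\langle W^{ij}_{12}(K\otimes1\otimes K)\rangle=\Sh_{ij}\otimes K.
$$

If $\Omega$ is continuous, then $F_1$ is a unitary multiplier of $K\otimes\Sh_{00}$, so $\Sh_{10}=\Sh_{00}$ by (ii). For the converse, \eqref{ecorep} and (ii) give
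$$
[\Gamma_{10}(\Sh_{10})(\Sh_{00}\otimes\Sh_{00})]=\langle W^{10}_{12}W^{10}_{13}(K\otimes\Sh_{00}\otimes\Sh_{00})\rangle=\Sh_{10}\otimes\Sh_{10}.
$$
If $\Sh_{10}=\Sh_{00}$, this says that $F_1(\Sh_{00}\otimes\Sh_{00})=\Sh_{00}\otimes\Sh_{00}$. Hence the unitary $F_1$ is a multiplier of $\Sh_{00}\otimes\Sh_{00}$.
\end{proof}

The following commutation relation is also used in \cite{NT}.

\begin{lemma}\label{lcomm}
The unitary $Y=\Whop F_j^*$ commutes with $1\otimes M_{j0}$.
\end{lemma}

\begin{proof}
Write $F=F_j$, so $W^{j0}=FW$. Since $W_{23}$ commutes with $\Whop_{12}$,
\begin{align*}
Y_{12}^*F_{23}W_{23}Y_{12}&=F_{12}(\Dhop\otimes\iota)(F)W_{23}F_{12}^*\\
&=F_{12}(\Dhop\otimes\iota)(F)(\iota\otimes\Dhop)(F^*)W_{23}.
\end{align*}
By the cocycle identity this equals $F_{23}W_{23}$. Now slice the third leg.
\end{proof}

\subsection{Regular and semi-regular cocycles}
There is a right action $\beta$ of $G$ on $W^*(\hat G;\Omega)$, given by
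\begin{equation}\label{ebeta}
\beta(x)=V(x\otimes1)V^*=(W^{10})^*(1\otimes x)W^{10}.
\end{equation}
It is continuous on $C^*_r(\hat G;\Omega)$, and $C^*_r(\hat G;\Omega)\rtimes_\beta G\cong[C^*_r(\hat G;\Omega)\hat JC_0(\hat G)\hat J]$, see \cite[Sections~2.1 and~2.4]{NT}. The cocycle is \emph{regular} if the last algebra equals $K$. We call it \emph{semi-regular} if this algebra contains $K$.

By \cite[Lemma~2.8]{NT} there is a unitary $v\in\hat M'$ such that
\begin{equation}\label{eR}
R:=vu\,C^*_r(\hat G;\Omega)\,u^*v^*=\langle\Whop_\Omega F_1\rangle.
\end{equation}
That lemma is stated for weak closures. Its proof consists of slicing identity (2.6) of \cite{NT} and applying Proposition~2.4 there, so it gives the equality of norm closures. By Lemma~\ref{lcomm}, applied to the cocycle $\Omega^*$ on $\hat G_\Omega$, the algebra $R$ commutes with $M_{01}$.

\begin{proposition}\label{preg}
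We have $[R\,C_0(\hat G)]=E(G_\Omega)$. Consequently,
$$
C^*_r(\hat G;\Omega)\rtimes_\beta G\cong C_0(G_\Omega)\rtimes G_\Omega,
$$
and $\Omega$ is regular, resp.\ semi-regular, if and only if $G_\Omega$ is.
\end{proposition}

\begin{proof}
We have $\langle\Whop_\Omega\rangle=J_\Omega C_0(G_\Omega)J_\Omega$. By Lemma~\ref{llink} and \eqref{eabsorb},
\begin{align*}
[R\Sh_{00}]&=\langle\Whop_\Omega F_1(K\otimes\Sh_{00})\rangle=\langle\Whop_\Omega(K\otimes\Sh_{10})\rangle\\
&=[J_\Omega C_0(G_\Omega)J_\Omega\Sh_{11}\Sh_{10}]=[E(G_\Omega)\Sh_{10}]=E(G_\Omega).
\end{align*}
It remains to note that $\Ad(vu)$ maps $[C^*_r(\hat G;\Omega)\hat JC_0(\hat G)\hat J]$ onto $[R\,C_0(\hat G)]$.
\end{proof}

\begin{remark}
Regularity of linking data is analysed in \cite{BC}, and we claim no priority for the comparison of $\Omega$ with $G_\Omega$. What we need below is the equality of the two operator algebras. In \cite{BGNT1} it is stated, with a reference to \cite{BC}, that regularity of $\Omega$ is equivalent to regularity of $G$. The relevant quantum group is $G_\Omega$, as the examples in Section~\ref{ssaxb} confirm independently.
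\end{remark}

\section{Deformation of C$^*$-algebras}\label{s3}

Throughout this section $G$ and $\Omega$ are arbitrary, and $\alpha$ is a weak action of $G$ on $A\subset N\subset B(H_N)$.

\subsection{$\Omega$-Deformation}
Define injective normal $*$-homomorphisms on $B(H\otimes H_N)$ by
$$
\delta_{ij}(x)=(W^{ij}_{12})^*x_{23}W^{ij}_{12},\qquad\theta_k(x)=(W^{0k}_{12})^*\hat\alpha(x)W^{0k}_{12}.
$$
The pentagon relation \eqref{epent} gives
\begin{equation}\label{ecoass}
(\iota\otimes\delta_{jk})\delta_{ij}(x)=(W^{ij}_{12})^*\delta_{ik}(x)_{234}W^{ij}_{12}.
\end{equation}
By Lemma~\ref{lcomm}, $(F_j)_{12}\hat\alpha(x)(F_j)_{12}^*=1\otimes x$ for $x\in M_{j0}\bar\otimes N$. Together with \eqref{eimpl} and $F_jW^{0k}=W^{jk}$, this shows that
\begin{equation}\label{etheta}
\theta_k(y\otimes1)=y\otimes1\otimes1\ \ (y\in\hat M),\qquad\theta_k(x)=\delta_{jk}(x)\ \ (x\in M_{j0}\bar\otimes N).
\end{equation}

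Put $X_j=\langle\delta_{0j}(\alpha(A))\rangle$, and let $A_j$ be the C$^*$-algebra generated by this self-adjoint space. By \eqref{epent} with $i=k=0$ we have $A_j\subset M_{j0}\bar\otimes N$. Since $\delta_{00}\alpha=(\iota\otimes\alpha)\alpha$, we have $X_0=\alpha(A_\alpha)$ and $A_0=\alpha(A)$.

\begin{definition}
We put $X_\Omega=X_1$, $A_\Omega=A_1$ and $\alpha_\Omega=\delta_{11}$.
\end{definition}

The elements $(\nu\otimes\iota\otimes\iota)\delta_{01}(\alpha(a))$ are the quantized elements $(T_\nu\otimes\iota)\alpha(a)$ of~\cite{NT}. So for continuous $\alpha$ we recover the algebra $A_\Omega$ and the map $\alpha_\Omega$ defined there. Note that $\alpha_\Omega$ is an action of $G_\Omega$ on the von Neumann algebra $B(H)\bar\otimes N$.

The following lemma replaces regularity in all our arguments. Put
$$
B_{ij}=[\Sh_{i0}\,\alpha(A)\,\Sh_{0j}].
$$

\begin{lemma}\label{lkey}
For all $i,j,k$ we have:
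\begin{itemize}
\item[(i)] $[A_i\Sh_{ij}]=[\Sh_{ij}A_j]=B_{ij}$, and in particular $B_{00}=G\ltimes_\alpha A$;
\item[(ii)] $B_{ij}^*=B_{ji}$ and $[B_{ij}B_{jk}]=B_{ik}$;
\item[(iii)] $\langle\delta_{jk}(A_j)\rangle=X_k$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{llink},
\begin{align*}
[X_i\Sh_{ij}]&=\big\langle(W^{0i}_{12})^*\alpha(A)_{23}W^{0i}_{12}(K\otimes\Sh_{ij}\otimes1)\big\rangle\\
&=\big\langle(W^{0i}_{12})^*(K\otimes[\alpha(A)\Sh_{0j}])\big\rangle=B_{ij}.
\end{align*}
Clearly $B_{ij}^*=B_{ji}$, so also $[\Sh_{ij}X_j]=B_{ij}$.

In particular, $[X_0\Sh_{00}]=[\Sh_{00}X_0]$. The same identity then holds for all powers of $X_0$, hence for $A_0=\alpha(A)$. Thus $B_{00}=[\Sh_{00}\alpha(A)]$ is a C$^*$-algebra. Since $B_{ij}=[\Sh_{i0}B_{00}\Sh_{0j}]$, we get (ii).

Next, $[X_iB_{ij}]=[X_i\Sh_{ii}B_{ij}]=[B_{ii}B_{ij}]=B_{ij}$. By induction $[X_i^n\Sh_{ij}]=B_{ij}$ for all $n\ge1$. Hence $[A_i\Sh_{ij}]=B_{ij}$, and (i) follows by taking adjoints.

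Finally, by \eqref{etheta}, \eqref{eslice} and (i),
$$
\langle\delta_{jk}(A_j)\rangle=\langle\theta_k(A_j\Sh_{j0})\rangle=\langle\theta_k(\Sh_{j0}\alpha(A))\rangle=\langle\delta_{0k}(\alpha(A))\rangle=X_k.\qedhere
$$
\end{proof}

\subsection{Deformed action and deformation in stages}

\begin{theorem}\label{tequiv}
For any $G$, $\Omega$ and any weak action $\alpha$ of $G$ on $A$, the following holds.
\begin{itemize}
\item[(i)] The map $\alpha_\Omega$ is a weak action of $G_\Omega$ on $A_\Omega$, and $\langle\alpha_\Omega(A_\Omega)\rangle=X_\Omega$.
\item[(ii)] For any cocycle $\Omega'$ on $\hat G_\Omega$ there is a natural $G_{\Omega'\Omega}$-equivariant isomorphism $A_{\Omega'\Omega}\cong(A_\Omega)_{\Omega'}$.
\item[(iii)] The functor $A\mapsto A_\Omega$ is an equivalence between the categories of weak actions of $G$ and $G_\Omega$. A quasi-inverse is given by deformation by $\Omega^*$.
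\end{itemize}
\end{theorem}

\begin{proof}
The algebra $A_\Omega$ acts nondegenerately, because $[A_\Omega\Sh_{10}]=[\Sh_{10}\alpha(A)]$. So (i) is Lemma~\ref{lkey}(iii) for $j=k=1$.

Take $\Omega_2=\Omega'\Omega$. By \eqref{ecoass} and Lemma~\ref{lkey}(iii), the space generating $(A_\Omega)_{\Omega'}$ is
$$
\big\langle(W^{12}_{12})^*\delta_{11}(A_1)_{234}W^{12}_{12}\big\rangle=\langle(\iota\otimes\delta_{21})\delta_{12}(A_1)\rangle=\delta_{21}(X_2).
$$
Hence $\delta_{21}$ is an isomorphism $A_{\Omega'\Omega}\to(A_\Omega)_{\Omega'}$. Its equivariance is \eqref{ecoass} for $(i,j,k)=(2,2,1)$.

We turn to functoriality. Let $\pi\colon(A,\alpha)\to(A',\alpha')$ be a morphism. Consider the closed $B(H)$-bimodule
$$
\F(A)=\{x\in B(H)\bar\otimes N\mid\langle x\rangle\subset A\}.
$$
Applying $\pi$ to matrix entries gives a contractive $*$-preserving bimodule map $\Pi\colon\F(A)\to\F(A')$. It is characterized by $(\omega\otimes\iota)\Pi=\pi(\omega\otimes\iota)$ for $\omega\in B(H)_*$. This characterization shows that $\Pi\alpha=\alpha'\pi$, and that $\Pi$ commutes with all the maps $(\omega\otimes\iota\otimes\iota)\delta_{ij}$. We have $B_{ij}\subset\F(A)$. We also have $A_\Omega\subset\F(A)$, since $\langle A_\Omega\rangle=\langle B_{11}\rangle$.

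We claim that $\Pi$ is multiplicative on $A_\Omega$. As $B_{10}=[\Sh_{10}\alpha(A)]$, we have $\Pi(b\alpha(a))=\Pi(b)\Pi(\alpha(a))$ for $b\in B_{10}$ and $a\in A$. Since $B_{11}=[\Sh_{10}\alpha(A)\Sh_{01}]$ and $B_{11}\Sh_{10}\subset B_{10}$, it follows that $\Pi$ is multiplicative on $B_{11}$. Then, for $x,x'\in A_\Omega$ and $y,z\in\Sh_{11}$,
$$
y\Pi(xx')z=\Pi(yx)\Pi(x'z)=y\Pi(x)\Pi(x')z,
$$
which proves the claim.

The commutation with the maps $(\omega\otimes\iota\otimes\iota)\delta_{ij}$ now gives three things: $\Pi$ maps $X_\Omega$ into $X'_\Omega$, it restricts to a morphism $A_\Omega\to A'_\Omega$, and the isomorphism $\delta_{21}$ is natural. This completes the proof of (ii).

For $\Omega'=\Omega^*$ we get a natural isomorphism $A\cong\alpha(A)\cong(A_\Omega)_{\Omega^*}$. The same applies to the cocycle $\Omega^*$ on $\hat G_\Omega$, so (iii) follows.
\end{proof}

In particular, if $G$ is regular, then \emph{every} weak action of $G_\Omega$ is the deformation of a continuous action of $G$. So no smaller class of actions would do.

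\subsection{Crossed products}

\begin{theorem}\label{tcross}
For any $G$, $\Omega$ and $A$, the space $B_{11}=[C_0(\hat G_\Omega)A_\Omega]$ is a C$^*$-algebra, and $\theta_1$ maps it isomorphically onto $G_\Omega\ltimes_{\alpha_\Omega}A_\Omega$. The space $B_{10}$ is an imprimitivity bimodule between $B_{11}$ and $G\ltimes_\alpha A$, and
$$
K\otimes(G\ltimes_\alpha A)\cong K\otimes(G_\Omega\ltimes_{\alpha_\Omega}A_\Omega).
$$
If $\Omega$ is continuous, then $B_{11}=G\ltimes_\alpha A$, and so $G\ltimes_\alpha A\cong G_\Omega\ltimes_{\alpha_\Omega}A_\Omega$.
\end{theorem}

\begin{proof}
By \eqref{etheta} we have $\theta_1(B_{11})=[\Sh_{11}\alpha_\Omega(A_\Omega)]$. So the statements about $B_{11}$ and $B_{10}$ follow from Lemma~\ref{lkey}. Since $W^{10}(K\otimes\Sh_{00})=K\otimes\Sh_{10}$, we have
$$
W^{10}_{12}(K\otimes B_{00})(W^{10}_{12})^*=K\otimes[\Sh_{10}\alpha(A)\Sh_{01}]=K\otimes B_{11}.
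$$
If $\Omega$ is continuous, then $\Sh_{10}=\Sh_{00}$ by Lemma~\ref{llink}, whence $B_{11}=B_{00}$.
\end{proof}

The map $\theta_1$ is the map $\eta_\Omega$ of \cite[Theorem~3.9]{NT}. So for continuous cocycles the isomorphism in that theorem needs no further hypotheses. This special case is close to the approach of \cite{Kas,RW}.

\begin{remark}
Theorem~\ref{tequiv}(i),(iii) and the stable isomorphism extend to arbitrary monoidally equivalent quantum groups $G_0$ and $G_1$, which removes regularity from the corresponding results of \cite{BC}. Indeed, the co-linking quantum groupoid \cite{DCth}, \cite[Section~2]{BC} provides the following data:
\begin{itemize}
\item von Neumann algebras $M_{ij}\subset B(H_{ij})$, and a linking von Neumann algebra $(\hat M_{ij})$ represented faithfully and normally on each space $H_{0l}\oplus H_{1l}$;
\item unitaries $W^{ij}\in M_{ij}\bar\otimes\hat M_{ij}$ satisfying \eqref{epent}, with $W^{ii}$ the multiplicative unitary of $G_i$;
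\item unitaries $V^{ik}\colon H_{i0}\otimes H_{k0}\to H_{ik}\otimes H_{k0}$ such that $V^{ik}(y\otimes1)=(y\otimes1)V^{jk}$ for $y\in\hat M_{ij}$, and $V^{ik}(x\otimes1)(V^{ik})^*=(W^{ik})^*(1\otimes x)W^{ik}$ for $x\in M_{i0}$.
\end{itemize}
For $x\colon H_{j0}\otimes H_N\to H_{i0}\otimes H_N$ put $\theta_k(x)=V^{ik}_{12}x_{13}(V^{jk}_{12})^*$. Then \eqref{etheta} holds. The proofs of the results in question use only \eqref{epent}, \eqref{etheta} and $W^{ii}\in M(K\otimes\Sh_{ii})$, so they apply with $H$ replaced in each leg by the appropriate $H_{ij}$.
\end{remark}

\subsection{Relation to twisted crossed products}
By \cite[Proposition~2.7]{NT}, the twisted crossed product is the C$^*$-algebra
$$
\Ghop\ltimes_{\hat\alpha,\Omega}G\ltimes_\alpha A=[uC^*_r(\hat G;\Omega)u^*\,\hat\alpha(G\ltimes_\alpha A)].
$$
Write $E=E(G_\Omega)$.

\begin{theorem}\label{tdouble}
For any $G$, $\Omega$ and $A$ we have
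$$
\Ghop\ltimes_{\hat\alpha,\Omega}G\ltimes_\alpha A\cong\Ghopo\ltimes_{\widehat{\alpha_\Omega}}G_\Omega\ltimes_{\alpha_\Omega}A_\Omega.
$$
More precisely, both sides are canonically isomorphic to the C$^*$-algebra
$$
D=[E\,\delta_{01}(\alpha(A))]=[E\,\alpha_\Omega(A_\Omega)].
$$
\end{theorem}

\begin{proof}
Conjugate the left hand side by $(W^{01}_{12})^*v$. The unitary $v$ commutes with $\hat\alpha(B_{00})$, and $R\otimes1$ commutes with $W^{01}$. So by \eqref{eR}, \eqref{etheta} and Proposition~\ref{preg} the image is the C$^*$-algebra
$$
D=[R\,\theta_1(B_{00})]=[R\,\Sh_{00}\,\theta_1(\alpha(A))]=[E\,\theta_1(\alpha(A))].
$$
Similarly, conjugation by $(W^{11}_{12})^*$ maps the right hand side onto
$$
[E\,(\iota\otimes\alpha_\Omega)\alpha_\Omega(A_\Omega)]=(\iota\otimes\alpha_\Omega)(D'),\quad\text{where }D'=[E\,\theta_1(A_\Omega)].
$$
So $D'$ is a C$^*$-algebra too. As $D$ and $D'$ are self-adjoint, we have $D=[DE]$ and $D'=[D'E]$. By \eqref{eabsorb}, \eqref{etheta} and Lemma~\ref{lkey}(i),
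$$
D=[E\,\theta_1(\alpha(A)\Sh_{01})\,E]=[E\,\theta_1(\Sh_{01}A_\Omega)\,E]=[E\,\theta_1(A_\Omega)\,E]=D'.\qedhere
$$
\end{proof}

The algebra $D$ controls the finer properties of an individual deformation.

\begin{theorem}\label{tsemi}
\mbox{}
\begin{itemize}
\item[(i)] If $\Omega$ is semi-regular, then $A_\Omega=X_\Omega$, and $K\otimes A_\Omega=[KDK]$ is a hereditary subalgebra of $D$. If $\Omega$ is regular, then $K\otimes A_\Omega=D$.
\item[(ii)] For any $\Omega$, the action $\alpha_\Omega$ is continuous if and only if the space $[DK]$ is self-adjoint. For semi-regular $\Omega$ this means that $K\otimes A_\Omega$ is an ideal in $D$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $[KE]=K$, we always have
$$
[KDK]=K\otimes X_\Omega\quad\text{and}\quad[DK]=[\alpha_\Omega(A_\Omega)K].
$$
If $\Omega$ is semi-regular, then $K\subset E\subset M(D)$. Hence $[DK]$ is a closed left ideal of $D$, and $[KDK]$ is the corresponding hereditary subalgebra. In particular, $X_\Omega$ is an algebra. If $E=K$, then $[KDK]=D$. This proves (i), and it reduces the second assertion of (ii) to the first.

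If $\alpha_\Omega$ is continuous, then $[DK]=K\otimes A_\Omega$, which is self-adjoint. Conversely, suppose $[DK]=[KD]$. Then $[DK]=[KDK]=K\otimes X_\Omega$. This space is an algebra, as $[KD][DK]\subset[KDK]$. Thus $X_\Omega=A_\Omega$ and $[\alpha_\Omega(A_\Omega)K]=K\otimes A_\Omega$. Put $S=C_0(G_\Omega)$. Using $A_\Omega=\langle\alpha_\Omega(A_\Omega)\rangle$ and $V_\Omega\in M(K\otimes S)$, we get
\begin{align*}
[\alpha_\Omega(A_\Omega)S]&=\big\langle(V_\Omega)_{12}\alpha_\Omega(A_\Omega)_{13}(V_\Omega)_{12}^*(K\otimes S\otimes1)\big\rangle\\
&=\big\langle(V_\Omega)_{12}(K\otimes S\otimes A_\Omega)\big\rangle=S\otimes A_\Omega.\qedhere
\end{align*}
\end{proof}

\section{Optimality of the assumptions}\label{s4}

\subsection{A test algebra}
The following construction is modelled on the test for semi-regularity in \cite[Section~5]{BSV}. On $H\oplus\C$ consider the space $P^\circ(G)$ and the C$^*$-algebra $P(G)$ that it generates:
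$$
P^\circ(G)=\begin{pmatrix}E'(G)&H\\H^*&\C\end{pmatrix},\qquad P(G)=\begin{pmatrix}E'(G)+K&H\\H^*&\C\end{pmatrix}.
$$
Let $U^{ij}=W^{ij}\oplus1$, acting on $H\otimes(H\oplus\C)$. Then $\gamma(x)=(U^{00})^*(1\otimes x)U^{00}$ is an action of $G$ on $B(H\oplus\C)$. If $G$ is regular, then $P(G)=K(H\oplus\C)$.

\begin{lemma}\label{ltest}
The action $\gamma$ is a weak action on $P(G)$. The map $x\mapsto(U^{10})^*(1\otimes x)U^{10}$ is a $G_\Omega$-equivariant isomorphism $P(G_\Omega)\to P(G)_\Omega$, and it maps $P^\circ(G_\Omega)$ onto $X_\Omega$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{etest}
\langle(U^{0j})^*(1\otimes P(G))U^{0j}\rangle=P^\circ(G_j).
\end{equation}
For the off-diagonal corners this follows from $[\Sh_{j0}H]=H$. For the upper left corner, \eqref{eimpl} and Lemma~\ref{llink}(iii) give
$$
[\Sh_{ji}(W^{ij})^*(1\otimes K)]=[(W^{jj})^*\Gamma_{ji}(\Sh_{ji})(1\otimes K)]=(W^{jj})^*(\Sh_{ji}\otimes K).
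$$
Multiplying this space by its adjoint and slicing, we obtain
$$
\langle(W^{ij})^*(1\otimes K)W^{ij}\rangle=\langle(W^{jj})^*(\Sh_{jj}\otimes K)W^{jj}\rangle.
$$
The right hand side does not depend on $i$, so by \eqref{eEprime} both sides equal $E'(G_j)$. Thus, taking $H_N=\C$ in the definition of $\delta_{ij}$, we have $\langle\delta_{0j}(K)\rangle=E'(G_j)$. Then \eqref{ecoass} gives
$$
\langle\delta_{0j}(E'(G))\rangle=\big\langle\delta_{0j}\big(\langle\delta_{00}(K)\rangle\big)\big\rangle=\langle\delta_{0j}(K)\rangle=E'(G_j).
$$
This proves \eqref{etest}. For $j=0$ it shows that $\gamma$ is a weak action on $P(G)$.

By \eqref{epent}, for $x\in B(H\oplus\C)$ we have
$$
\delta_{i1}\big((U^{i0})^*(1\otimes x)U^{i0}\big)=(U^{10}_{23})^*\big((U^{i1})^*(1\otimes x)U^{i1}\big)_{13}U^{10}_{23}.
$$
For $i=0$ this identity and \eqref{etest} give $X_\Omega=(U^{10})^*(1\otimes P^\circ(G_\Omega))U^{10}$. For $i=1$ it is the required equivariance.
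\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{topt}
Let $\Omega$ be a cocycle on $\hat G$. In each of the following items the three conditions are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ is regular; the action $\alpha_\Omega$ is continuous for all weak actions $(A,\alpha)$; we have $\alpha_\Omega(A_\Omega)\subset M(C_0(G_\Omega)\otimes A_\Omega)$ for $A=P(G)$.
\item[(ii)] $\Omega$ is semi-regular; $A_\Omega=X_\Omega$ for all weak actions; $A_\Omega=X_\Omega$ for $A=P(G)$.
\item[(iii)] $\Omega$ is continuous; $G\ltimes_\alpha A=[C_0(\hat G_\Omega)A_\Omega]$ for all weak actions; this equality holds for $A=P(G)$.
\end{itemize}
If $G$ is regular, the same is true with continuous actions in place of weak ones.
\end{theorem}

\begin{proof}
In each item the first condition implies the second, by Theorems~\ref{tsemi} and~\ref{tcross}, and the second implies the third. We show that the third implies the first.

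\smallskip
(i) By Lemma~\ref{ltest} and Proposition~\ref{preg} it suffices to prove the following claim and apply it to $G_\Omega$: if $\gamma(P(G))\subset M(C_0(G)\otimes P(G))$, then $G$ is regular.

Under this assumption $\gamma(P(G))$ multiplies $K\otimes P(G)$ into itself. In the upper right corner this gives
$$
(K\otimes E'(G))W^*(1\otimes H)\subset K\otimes H,
$$
where $K\otimes H$ is the space of compact operators $H\to H\otimes H$. For $x\in C_0(G)$ and $y\in\hat JC_0(\hat G)\hat J$ we have $W^*(1\otimes xy)W=\Delta(x)(1\otimes y)$. So by \eqref{eEprime},
$$
(K\otimes1)W^*(1\otimes E'(G))W\subset K\otimes E'(G).
$$
Since $H=[E'(G)H]$, it follows that
$$
(K\otimes1)W^*(1\otimes H)\subset[(K\otimes E'(G))W^*(1\otimes H)]\subset K\otimes H.
$$
By \eqref{eBSV2} we get $E(G)\subset K$, and then $E(G)=K$ by irreducibility.

\smallskip
(ii) By Lemma~\ref{ltest}, the third condition means that $P^\circ(G_\Omega)=P(G_\Omega)$, that is, $K\subset E'(G_\Omega)$. Now apply Proposition~\ref{preg}.

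\smallskip
(iii) For $A=P(G)$ the upper right corner of $B_{jj}$ is
$$
[(\Sh_{j0}\otimes1)W^*(\Sh_{0j}\otimes H)]=W^*[(\Whop)^*(1\otimes\Sh_{j0})\Whop(\Sh_{0j}\otimes H)].
$$
Since $\Whop$ is a unitary multiplier of $\Sh_{00}\otimes K$, it maps $\Sh_{0j}\otimes H$ onto itself. Hence this corner equals $W^*(\Sh_{0j}\otimes H)$. Therefore $B_{11}=B_{00}$ forces $\Sh_{01}=\Sh_{00}$, and $\Omega$ is continuous by Lemma~\ref{llink}.

\smallskip
The last assertion holds because for regular $G$ weak and continuous actions are the same.
\end{proof}

\section{Groups and group duals}\label{s5}

\subsection{Cocycles for $ax+b$ groups}\label{ssaxb}
Let $G$ be a second countable locally compact group such that $W^*(G)$ is a type~I factor. Write $W^*(G)=B(H_\pi)$, with $\pi$ the corresponding irreducible representation. Bieliavsky, Gayral, Neshveyev and Tuset \cite[Section~2]{BGNT2} showed that there is a cocycle $\Omega$ on $\hat G$ such that
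$$
(W^*(\hat G;\Omega),\beta)\cong(B(H_\pi),\Ad\pi).
$$
This applies to $G=Q\ltimes T$ whenever $T$ is abelian and $Q$ has a free orbit of full measure in $\hat T$ \cite[Section~3]{BGNT2}. Fix such a cocycle. We call a nonzero projection $p$ in a C$^*$-algebra $C$ minimal if $pCp=\C p$.

\begin{proposition}\label{ptypeI}
We have $C^*_r(\hat G;\Omega)\cong K(H_\pi)$. For any continuous action of $G$ on $A\ne0$ there is an isomorphism $D\cong K(H_\pi)\otimes(G\ltimes_\alpha A)$ that carries $E\subset M(D)$ onto $K(H_\pi)\otimes C^*_r(G)$.

In particular, $\Omega$ is regular if and only if $C^*_r(G)$ is an algebra of compact operators. It is semi-regular if and only if $C^*_r(G)$ contains a minimal projection $p$, and in this case $A_\Omega\cong p(G\ltimes_\alpha A)p$.
\end{proposition}

\begin{proof}
Put $C=C^*_r(\hat G;\Omega)$, and identify $C''$ with $B(H_\pi)$. Since $W^{10}\in M(C\otimes K)$, formula \eqref{ebeta} shows that $\beta(x)\in M(C\otimes K)$ for all $x\in C''$. Slicing, we get $\int f(g)\beta_g(x)\,dg\in M(C)$ for $f\in L^1(G)$. If $x\in K(H_\pi)$, the map $g\mapsto\beta_g(x)$ is norm continuous, so $x\in M(C)$. Hence $K(H_\pi)=[K(H_\pi)C]\subset C$.

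Let $q\colon C\to C/K(H_\pi)$ be the quotient map, and take a nonzero $x\in K(H_\pi)$. Then $\beta(x)\in C_b(G;K(H_\pi))$, so $(q\otimes\iota)\beta(x)=0$. On the other hand, by \eqref{ebeta} this element is unitarily conjugate to $1\otimes x$ in $M(C/K(H_\pi)\otimes K)$. Thus $C=K(H_\pi)$.

The unitaries $\lambda_g=u\rho_gu^*$ implement $\beta$ on $uCu^*$. We can therefore write $H=H_\pi\otimes H'$ so that $uCu^*=K(H_\pi)\otimes1$ and $\lambda=\pi\otimes\pi'$ for a unitary representation $\pi'$. Then
$$
\Ghop\ltimes_{\hat\alpha,\Omega}G\ltimes_\alpha A=K(H_\pi)\otimes[(\pi'\otimes\lambda)(C^*(G))(1\otimes\alpha(A))].
$$
The unitary $\xi(g)\mapsto\pi'(g)^*\xi(g)$ intertwines $\pi'\otimes\lambda$ with $1\otimes\lambda$ and commutes with $1\otimes\alpha(A)$. This gives the isomorphism. The algebra $E$ comes from $[uCu^*\,\Dhop(C^*_r(G))]$, so it is mapped onto $K(H_\pi)\otimes C^*_r(G)$.

As $E$ is irreducible on $H$, it contains $K$ if and only if it has a minimal projection $e$. Such an $e$ has rank one, and $eDe\cong A_\Omega$ by Theorem~\ref{tsemi}. The remaining claims follow.
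\end{proof}

For the two groups below, the type of $\Omega$ can also be read off from Proposition~\ref{preg} and the description of $G_\Omega$ as a bicrossed product \cite{BGNT2,BSV}. We argue directly.

\begin{theorem}\label{taxb}
Let $G=\R^\times\ltimes\R$. Then $\Omega$ is semi-regular but not regular. Let $\alpha$ be a continuous action of $G$ on $A$, and let $(\alpha_t)_{t\in\R}$ be the action of the translations.
\begin{itemize}
\item[(i)] The action $\alpha_\Omega$ is continuous if and only if every translation invariant state $\phi$ on $A$ satisfies $\phi\big((\alpha_t(a)-a)^*(\alpha_t(a)-a)\big)=0$ for all $a\in A$ and $t\in\R$.
\item[(ii)] We have $K\otimes A_\Omega=D$ if and only if $A$ has no translation invariant states.
\end{itemize}
\end{theorem}

\begin{proof}
The algebra $C^*_r(G)=\R^\times\ltimes C_0(\hat\R)$ has the proper ideal $I=\R^\times\ltimes C_0(\hat\R\setminus\{0\})$, which is isomorphic to $K(L^2(\R^\times))$. This proves the first statement.

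Put $B=G\ltimes_\alpha A$. By Proposition~\ref{ptypeI}, the left ideal $[DK]$ corresponds to $K(H_\pi)\otimes[BI]$. So by Theorem~\ref{tsemi} we must decide when $[BI]$ is two-sided, and when it equals $B$.

Since $G$ is amenable, the nondegenerate representations of $B$ are the covariant pairs $(\sigma,U)$. The common kernel of $[BI]$ in such a representation is the $G$-invariant space $L$ of translation invariant vectors. A closed left ideal is the annihilator of its common kernel in the universal representation. Hence $[BI]$ is two-sided if and only if $L$ is always $\sigma(A)$-invariant, and $[BI]=B$ if and only if $L$ is always zero.

A unit vector $\xi\in L$ defines a translation invariant state $\phi$, and
$$
\|U_t\sigma(a)\xi-\sigma(a)\xi\|^2=\phi\big((\alpha_t(a)-a)^*(\alpha_t(a)-a)\big).
$$
This proves the ``if'' parts of (i) and (ii).

Conversely, let $\phi$ be a translation invariant state. Let $(\sigma_\phi,U_\phi)$ be its covariant GNS-representation on $H_\phi$, with cyclic vector $\xi_\phi$. Induce it to a covariant representation of $(A,G)$ on $L^2(\R^\times;H_\phi)$:
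$$
(\sigma(a)\zeta)(s)=\sigma_\phi(\alpha_{(s,0)}^{-1}(a))\zeta(s),\qquad(U_t\zeta)(s)=U_\phi(s^{-1}t)\zeta(s).
$$
The vectors $f\xi_\phi$, $f\in C_c(\R^\times)$, lie in $L$, so $L\ne0$. If $L$ is $\sigma(A)$-invariant, then evaluating the continuous functions $\sigma(a)f\xi_\phi$ at $s=1$ shows that $\sigma_\phi(a)\xi_\phi$ is $U_\phi$-invariant. This is the condition in (i).
\end{proof}

For $A=C_0(Y)$, condition (i) says that every translation invariant probability measure on $Y$ is supported on the points fixed by translations. It holds for the projective line. It fails for $Y=PGL_2(\R)/\Lambda$ with $\Lambda$ a lattice. So the deformed action can be discontinuous even for a Lie group acting on a compact manifold.

Next, let $\A$ be the ring considered in \cite{BSV}: the restricted product of the fields $\Q_p$ over an infinite set of primes with $\sum1/p<\infty$. Its additive group is self-dual. The group of units $\A^\times$ has full measure in $\A$ by the Borel--Cantelli lemma.

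\begin{proposition}
For $G=\A^\times\ltimes\A$ the cocycle $\Omega$ is not semi-regular. Consequently, $X_\Omega$ is not an algebra for the continuous action of $G$ on $K(L^2(G)\oplus\C)$.
\end{proposition}

\begin{proof}
We have $C^*_r(G)\cong\A^\times\ltimes C_0(\A)$. The points $1$ and $(p)_p$ of $\A$ have distinct orbits, and both orbits are free and dense. The representations induced from these points are therefore inequivalent, irreducible and faithful. But if a C$^*$-algebra has a minimal projection, then all its faithful irreducible representations are equivalent, since they are determined by their restrictions to the elementary ideal that the projection generates. Now apply Proposition~\ref{ptypeI} and Theorem~\ref{topt}(ii).
\end{proof}

\subsection{Nonisomorphic crossed products}
De Commer~\cite{DC2} showed that $C_0(\hat G_\Omega)$ need not be isomorphic to $C_0(\hat G)$, so the stabilization in Theorem~\ref{tcross} cannot be dropped. We show that it is needed even when $G=G_\Omega$ is regular. This confirms a doubt expressed after \cite[Theorem~3.9]{NT}.

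Let $\hat G=\Gamma=SO(3)$, and choose a Borel section $s\colon\Gamma\to SU(2)$. Define a cocycle $\Omega$ by $s(g)s(h)=\Omega(g,h)s(gh)$. Then $G_\Omega=G$. Let $A=M_2(C(\Gamma))$, $U=W\oplus1$ and $\alpha(a)=U^*(1\otimes a)U$. Since $W$ commutes with $1\otimes C(\Gamma)$ and $\langle W\rangle=C(\Gamma)$, we have $A_\alpha=A$. So the action is continuous.

\begin{proposition}
The C$^*$-algebras $G\ltimes_\alpha A$ and $G\ltimes_{\alpha_\Omega}A_\Omega$ are not isomorphic.
\end{proposition}

\begin{proof}
Let $\ell$ be the complex line bundle on $\Gamma$ whose sections are the odd continuous functions on $SU(2)$. It is nontrivial by the Borsuk--Ulam theorem.

Let $\varepsilon$ be the odd function on $SU(2)$ equal to $1$ on $s(\Gamma)$, so that $\Omega(g,h)=\varepsilon(s(g)s(h))$. By Lemma~\ref{llink}(ii), the $C(\Gamma)$-module $\Sh_{10}$ is generated by the functions
$$
g\mapsto\int_\Gamma\varepsilon(s(g)s(h))f(h)\,dh,\qquad f\in L^1(\Gamma).
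$$
These are compositions of $s$ with odd continuous functions. Since also $[\Sh_{10}^*\Sh_{10}]=C(\Gamma)$, the module $\Sh_{10}$ is identified with the module of all continuous sections of $\ell$.

For $y\in L^\infty(\Gamma)$, the operator $U(y\otimes1)U^*$ is multiplication by the matrix function $(g,h)\mapsto\operatorname{diag}(y(hg),y(g))$. Therefore $UB_{00}U^*=M_2(C(\Gamma^2))$. Similarly, $UB_{11}U^*$ is the section algebra of $\End(\ell_1\oplus\ell_2)$, where $\ell_1$ and $\ell_2$ are the pullbacks of $\ell$ under $(g,h)\mapsto hg$ and $(g,h)\mapsto g$.

If the two algebras were isomorphic, this bundle of matrix algebras would be trivial. So would be its restriction $\End(\ell\oplus1)$ to $\{e\}\times\Gamma$. Then $\ell\oplus1\cong\ell'\oplus\ell'$ for a line bundle $\ell'$. Hence $c_1(\ell)=2c_1(\ell')=0$ in $H^2(\Gamma;\Z)=\Z/2\Z$, a contradiction.
\end{proof}

\section{Open problems}\label{s6}

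\subsection{Continuous actions of nonregular quantum groups}
For nonregular $G$, the necessity statements in Theorem~\ref{topt} use a weak action that is not continuous. In part (i) this is unavoidable, since the trivial cocycle is then nonregular but preserves continuity. Theorem~\ref{tsemi}(ii) gives a criterion for each individual action. We do not know a condition on $\Omega$ alone that characterizes preservation of continuity for such $G$.

\subsection{Lie groups}
Our example of a cocycle that is not semi-regular uses a totally disconnected group. Is every cocycle on the dual of a Lie group semi-regular? By Theorem~\ref{topt}(ii) this is equivalent to asking whether $A_\Omega=X_\Omega$ for all actions of Lie groups and all cocycles.

\end{document}
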